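# Finite witnesses for cost-bounded reachability in priced probabilistic timed automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cost-bounded reachability asks for the maximal probability of reaching a target without exceeding a budget. For probabilistic timed automata with non-negative prices, the associated threshold problem has been known since 2009 to be undecidable with three clocks. This paper settles the two remaining cases. With one clock the maximal probability is rational and computable, and every valid threshold has a Farkas certificate in a finite abstraction, although no finite bisimulation quotient need exist. With two clocks the problem is undecidable. We also exhibit a fixed one-clock automaton whose maximal probabilities have denominators that outgrow every function provably total in Peano arithmetic.

## 1 Introduction

A *priced probabilistic timed automaton* (PPTA) is a timed automaton whose transitions have random outcomes and in which both waiting and moving cost resources. A basic question about such a system is how likely it is, under the best scheduling, to finish a task before its budget runs out. Berendsen, Jansen and Katoen [2] gave a semi-algorithm for this *cost-bounded reachability* problem. Berendsen, Chen and Jansen [1] then proved undecidability for three clocks with non-negative cost rates, and for two clocks if rates may be negative. To our knowledge, the cases of one and two clocks with non-negative prices have remained open.

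For automata without prices, Jantsch, Funke and Baier [12] showed how to certify probability thresholds by finite means. They pass to a finite bisimulation quotient, take a *Farkas certificate* there, and use zones to translate its support into a witness for the timed system. We carry this approach over to cost bounds. The obstacle is that a finite quotient is no longer available: with a single clock and a bounded budget, the optimal probability can already take infinitely many values.

We therefore replace the quotient by a finite Markov decision process (MDP) that depends on the initial budget and whose states are annotated with families of zones. Local conditions on the annotations transfer Farkas certificates from the MDP to the automaton. The main work is to show that one such MDP transfers both lower and upper bounds. The reason is that waiting at cost rate $\rho$ cannot help to satisfy a constraint of slope at most $\rho$, while all steeper constraints disappear from the predecessor zone. Rates thus act like priorities, and Friedman's gap version of Kruskal's theorem applies.

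The resulting MDP can be extremely large, and we show that this is unavoidable. All proofs are given in the appendix.

**Contributions.** Abstractions with lower and upper annotations are introduced (Definition 3.6) and shown to be sound (Proposition 3.7). The zones generated by backward analysis of a one-clock PPTA are well-quasi-ordered (Proposition 3.8), which yields a finite exact abstraction (Theorem 3.11). Consequently the maximal probability is rational and computable (Theorem 4.2). Strict guards, zero rates and cycles without resets are all allowed. A fixed automaton shows that neither the value nor the certificates have primitive recursive size (Theorem 4.3). Finally, strict and non-strict thresholds are both undecidable for two clocks (Theorem 4.4).

**Related work.** Probabilistic timed automata without prices are analysed through regions in [15], and the cases of one and two clocks are studied in [14]. Expected prices are treated in [13], and cost bounds for MDPs without clocks in [11]. For one-clock priced automata and games without probabilities, see [4, 7]. Farkas certificates for MDPs were introduced in [9].

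Several tools come from elsewhere. Closing priced zones under predecessors and intersections is the basis of [2]. Our filters are the ideal completion used for well-structured transition systems [8]. The size bound rests on the density theorem for fusible numbers of Erickson, Nivasch and Xu [6]. That Kruskal's theorem well-orders sets of numbers of this kind is an observation of Friedman, developed in [5]. The two-clock reduction tests linear equations by costs, as in [1, 3], and uses the counter encoding of [10], where two-clock weighted timed games are proved undecidable. In our setting there is no opponent who chooses delays.

## 2 Preliminaries

**Markov decision processes and Farkas certificates.** Let $\mathcal M$ be a finite MDP with rational probabilities, initial state $m_0$ and a set of accepting states. States without actions are allowed. We write $\mathbf{Pr}^{\max}_{\mathcal M}$ for the maximal probability of reaching an accepting state.

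Let $\mathbf A\mathbf z\ge\mathbf b$ consist of the inequalities $\mathbf z(m)\ge1$ for accepting $m$, and $\mathbf z(m)\ge\sum_{m'}\mu(m')\mathbf z(m')$ for each action $\mu$ at $m$. The standard linear program for reachability and its dual give

$$\mathbf{Pr}^{\max}_{\mathcal M}=\min\{\mathbf z(m_0)\mid \mathbf z\ge0,\ \mathbf A\mathbf z\ge\mathbf b\}=\max\{\mathbf y\mathbf b\mid \mathbf y\ge0,\ \mathbf y\mathbf A\le\delta_{m_0}\}.$$

Feasible vectors $\mathbf z$ and $\mathbf y$ are *Farkas certificates* for upper and lower bounds, respectively.

**Priced probabilistic timed automata.** A PPTA $\mathcal T$ has finitely many clocks and locations, including an initial location and absorbing locations $\mathrm{goal}$ and $\mathrm{fail}$. Every location $l$ has an invariant, a *rate* $\rho(l)\in\mathbb N$ and finitely many transitions. A transition consists of a guard, a *price* $c\in\mathbb N$ and a rational distribution over pairs of a set of clocks to reset and a target location. Guards and invariants are conjunctions of strict or non-strict comparisons of clocks with natural numbers. Here $0\in\mathbb N$.

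A state consists of a location $l$, a clock valuation and a remaining budget $b\in\mathbb R$. Depending on the history, a *scheduler* picks a delay $t\ge0$ during which the invariant holds and a transition enabled after that delay. The budget drops by $\rho(l)t+c$, and an outcome is drawn. Outcomes violating the target invariant lead to $\mathrm{fail}$. The scheduler may also give up and move to $\mathrm{fail}$, which covers deadlocks.

A run *succeeds* if it enters $\mathrm{goal}$ with $b\ge0$. The *value* of a state is the supremum of the success probability over all schedulers. We write $\mathbf{Pr}^{\max}_{\mathcal T}(B)$ for the value of the initial state with all clocks zero and budget $B$. Budgets given as input are rational.

The value is the supremum of the finite-horizon values. Hence it does not change if schedulers must be time-divergent, provided that such a scheduler exists from every state.

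**Well-quasi-orders.** A quasi-order is a *well-quasi-order* (wqo) if every infinite sequence has indices $i<j$ with $a_i\preceq a_j$. An *ideal* is a non-empty, directed, downward closed set. We use three standard properties of a wqo (see [8]):

- (W1) Every descending chain of downward closed sets stabilises.
- (W2) Every downward closed set is a finite union of ideals.
- (W3) Every subset $X$ has a finite subset $X_0$ such that each element of $X$ is above an element of $X_0$.

Consider finite rooted trees labelled from a finite linearly ordered set. A *gap embedding* is an injective map $f$ on vertices that preserves labels and least common ancestors and has the following property: if $v$ is a child of $v'$, then every vertex strictly between $f(v')$ and $f(v)$ has a label at least that of $v$.

**Theorem 2.1 (Friedman, see [16]).** *Every infinite sequence of such trees contains an earlier tree with a gap embedding into a later one.*

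**Fusible numbers.** The *fusible numbers* form the least set that contains $0$ and contains $(\varphi_1+\varphi_2+1)/2$ whenever it contains $\varphi_1,\varphi_2$ with $|\varphi_1-\varphi_2|<1$. Let $F_{\varepsilon_0}$ be the function at level $\varepsilon_0$ of the fast-growing hierarchy. It eventually dominates every computable function that is provably total in Peano arithmetic.

**Theorem 2.2 ([6]).** *The fusible numbers are well-ordered. Let $g(n)$ be the largest gap between consecutive fusible numbers $\ge n$. There is a constant $c_0$ such that $1/g(n)\ge F_{\varepsilon_0}(n-c_0)$ for all large $n$.*

## 3 Witnesses for cost-bounded reachability with one clock

Throughout this section $\mathcal T$ has one clock $x$, and $K$ is its largest rate.

**Example 3.1.** The automaton $\mathcal T_0$ has initial location $l_1$, invariants $x\le1$ in $l_1,l_2,l_3$, and no prices on transitions.

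| location | rate | guard | outcome |
|---|---|---|---|
| $l_1$ | 1 | $x\le1$ | $\frac12$: reset $x$ and go to $l_1$; $\frac12$: go to $l_2$ |
| $l_2$ | 2 | $x\le1$ | $\frac12$: reset $x$ and go to $l_1$; $\frac12$: go to $l_3$ |
| $l_3$ | 4 | $x=1$ | go to $\mathrm{goal}$ |

With budget $1$, waiting one time unit in $l_1$ succeeds with probability $1/4$. With budget $3/2$, integer delays achieve no more. However, waiting $1/2$ in each of $l_1$ and $l_2$ leaves budget $1$ if the first transition resets the clock, and so achieves $3/8$.

Appendix B shows that budget $4(1-2^{-i})$ has value $1-2^{-i}$ for every $i$. Thus no finite quotient of the state space preserves values.

### 3.1 Zones for one clock and a budget

We first split transitions into elementary operations. The clock is replaced by the time $u$ that remains until its next integer value. Put $\Omega=(0,\infty)\times\mathbb R$.

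**Definition 3.2 (Flowchart).** A *flowchart* is a finite directed graph with an initial node $q_0$. Each node $q$ acts on pairs $(u,b)\in\Omega$ and has a *priority* $p(q)$, as follows. Here $c\in\mathbb N$ and $\rho\in\{0,\dots,K\}$.

| type of $q$ | move | $p(q)$ |
|---|---|---|
| choice | the scheduler picks a successor; the pair is kept | $K$ |
| random | a successor is drawn from a rational distribution; the pair is kept | $K$ |
| $\mathrm{pay}_c$ | to $(u,b-c)$ | $K$ |
| $\mathrm{charge}_\rho$ | to $(u,b-\rho u)$ | $K$ |
| reset | to $(1,b)$ | $0$ |
| $\mathrm{wait}_\rho$ | to $(u-t,b-\rho t)$, where the scheduler picks $0<t<u$ | $\rho$ |
| goal, fail | none | $K$ |

Pay, charge, reset and wait nodes have one successor, and the successor of a charge node is a reset node. A run succeeds if it reaches a goal node with a pair in $G=\{(u,b)\in\Omega\mid b\ge0\}$.

**Lemma 3.3.** *From $\mathcal T$ one can compute a flowchart in which $(q_0,1,B)$ has value $\mathbf{Pr}^{\max}_{\mathcal T}(B)$ for every $B$.*

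We fix this flowchart. For $X\subseteq\Omega$, let $\mathrm{pre}_q(X)$ be the set of pairs from which some move at $q$ leads into $X$. This operator is monotone and fixes $\Omega$. Unless $q$ is a wait node, it also commutes with intersections.

**Definition 3.4 (Zone).** A *$p$-zone* is a subset of $\Omega$ defined by finitely many constraints $b-ku\ge c$ or $b-ku>c$, where $k\in\{0,\dots,p\}$ and $c\in\mathbb R$.

**Lemma 3.5.** *Let $q'$ be a successor of $q$.*

1. *If $Z$ is a $p(q')$-zone, then $\mathrm{pre}_q(Z)$ is a $p(q)$-zone.*
2. *If $Y$ is a $p(q)$-zone, then $\mathrm{pre}_q(Y)\subseteq Y$.*

In other words, only slopes up to $p(q)$ matter on entering $q$, and the move at $q$ cannot repair a violated constraint with such a slope.

### 3.2 Abstractions and their certificates

**Definition 3.6 (Abstraction, annotation).** An *abstraction* is a finite MDP $\mathcal M$ in which every state $m$ lies over a node $q(m)$. The initial state $m_0$ lies over $q_0$, and accepting states lie over goal nodes. A state over a random node has at most one action, which leads to one state over each successor node, with the probabilities of the flowchart. Every other action leads with probability one to a state over a successor node. We write $m\to m'$ if an action can lead from $m$ to $m'$.

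An *annotation* assigns to each state $m$ a set $H_m$ of $p(q(m))$-zones. For a given budget $B$, it is a *lower annotation* if:

- (L1) every member of $H_{m_0}$ contains $(1,B)$;
- (L2) $H_m$ contains $\Omega$, is closed under binary intersections, and contains $G$ if $m$ is accepting;
- (L3) if $m\to m'$ and $Z\in H_{m'}$, then $\mathrm{pre}_{q(m)}(Z)\in H_m$.

It is an *upper annotation* if:

- (U1) every $p(q_0)$-zone containing $(1,B)$ belongs to $H_{m_0}$;
- (U2) $H_m$ is closed under passing to larger $p(q(m))$-zones, and $m$ is accepting if it lies over a goal node and $G\in H_m$;
- (U3) if $q'$ is a successor of $q(m)$ and $Z$ is a $p(q')$-zone with $\mathrm{pre}_{q(m)}(Z)\in H_m$, then there is $m\to m'$ with $q(m')=q'$ and $Z\in H_{m'}$.

An abstraction is *exact* if it has an annotation of each kind.

Think of a zone as a demand on the remaining time and budget. A lower annotation lists demands that can certainly be met, and an upper annotation lists all demands that might be met.

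**Proposition 3.7 (Soundness).** *If $\mathcal M$ has a lower annotation, then $\mathbf{Pr}^{\max}_{\mathcal M}\le\mathbf{Pr}^{\max}_{\mathcal T}(B)$. If it has an upper annotation, then $\mathbf{Pr}^{\max}_{\mathcal M}\ge\mathbf{Pr}^{\max}_{\mathcal T}(B)$.*

We call an abstraction with a lower annotation and value at least $\lambda$ a *witness* for $\mathbf{Pr}^{\max}_{\mathcal T}(B)\ge\lambda$. As in [12], the support of a Farkas certificate $\mathbf y$ with $\mathbf y\mathbf b\ge\lambda$ determines a witness. Indeed, deleting all actions and acceptance marks outside the support preserves (L1)–(L3) and keeps $\mathbf y$ feasible. Likewise, an upper annotation together with a certificate $\mathbf z$ proves an upper bound for $\mathcal T$.

### 3.3 From zones to an exact abstraction

Let $(\mathcal Z_q)_q$ be the least family with the following properties: $\mathcal Z_q$ contains $\Omega$, contains $G$ if $q$ is a goal node, is closed under binary intersections, and contains $\mathrm{pre}_q(Z)$ whenever $Z\in\mathcal Z_{q'}$ for a successor $q'$ of $q$. By Lemma 3.5, $\mathcal Z_q$ consists of $p(q)$-zones. It is infinite in general.

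**Proposition 3.8.** *Every $\mathcal Z_q$ is well-quasi-ordered by reverse inclusion.*

**Corollary 3.9.** *For every real $B$, the function $\mathbf{Pr}^{\max}_{\mathcal T}$ is constant on some interval $(B,B+\varepsilon)$ with $\varepsilon>0$.*

The ideals of this wqo are the *filters* of $\mathcal Z_q$: the non-empty subfamilies closed under binary intersections and under supersets within $\mathcal Z_q$. The zones containing a given pair form a filter. Other filters describe limits of situations, which is how strict guards are accommodated.

**Definition 3.10 (Filter MDP).** For a filter $\mathcal F$ of $\mathcal Z_q$ and a successor $q'$ of $q$, use (W2) to fix a decomposition into filters

$$\{Z\in\mathcal Z_{q'}\mid \mathrm{pre}_q(Z)\in\mathcal F\}=\mathcal F_1\cup\dots\cup\mathcal F_r.\tag{3.1}$$

If $q$ is not a wait node, the left side is itself a filter and we take $r=1$.

The successors of the state $(q,\mathcal F)$ over $q'$ are the states $(q',\mathcal F_i)$. They are drawn with the probabilities of the flowchart if $q$ is random, and chosen by the scheduler otherwise. A state $(q,\mathcal F)$ is accepting if $q$ is a goal node and $G\in\mathcal F$. The *filter MDP* $\mathcal M_B$ consists of all states reachable from $\bigl(q_0,\{Z\in\mathcal Z_{q_0}\mid(1,B)\in Z\}\bigr)$.

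**Theorem 3.11.** *The filter MDP $\mathcal M_B$ is finite, and it is an exact abstraction.*

## 4 Computing the maximal probability

### 4.1 Computing an exact abstraction

Definition 3.10 is not effective as it stands. We avoid computing the decompositions (3.1) by showing that exactness can be checked.

A zone needs at most one constraint per slope, so it is coded by at most $K+1$ real numbers and finitely many flags. An annotation is *linear* if each $H_m$ is the set of zones having a code that satisfies a given first-order formula over $(\mathbb R,+,<)$ with rational constants.

**Lemma 4.1.** *It is decidable whether a linear annotation is lower, and whether it is upper. The abstraction $\mathcal M_B$ has linear annotations of both kinds.*

An exact abstraction can therefore be found by enumeration.

**Theorem 4.2 (One clock).** *For a one-clock PPTA $\mathcal T$ and a rational budget $B$, the number $\mathbf{Pr}^{\max}_{\mathcal T}(B)$ is rational and computable. In particular, $\mathbf{Pr}^{\max}_{\mathcal T}(B)\bowtie\lambda$ is decidable for rational $\lambda$ and ${\bowtie}\in\{<,\le,\ge,>\}$. Whenever it holds, it has a Farkas certificate in a computable exact abstraction.*

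### 4.2 Size of values and certificates

Theorem 4.2 comes with no complexity bound, and Example 3.1 shows why. The value of $\mathcal T_0$ at a budget $b\ge0$ is at most $b/4$. Equality holds on rescaled copies of initial segments of the fusible numbers, and it fails at every non-dyadic budget below $4$. Put

$$B_n=4-\left(n+\tfrac83\right)4^{-n},$$

a rational number with $O(n)$ bits.

**Theorem 4.3.** *For all large $n$ we have $\mathbf{Pr}^{\max}_{\mathcal T_0}(B_n)<B_n/4$, and:*

1. *the denominator of $\mathbf{Pr}^{\max}_{\mathcal T_0}(B_n)$ is at least $F_{\varepsilon_0}(n-c_0)/3$;*
2. *every abstraction with an upper annotation and value below $B_n/4$ has at least $\log_4\bigl(F_{\varepsilon_0}(n-c_0)/3\bigr)$ states.*

Hence no algorithm that outputs the value as a fraction runs in primitive recursive time, and Peano arithmetic proves the termination of no such algorithm. This holds even if the automaton is fixed to be $\mathcal T_0$.

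### 4.3 Undecidability for two clocks

With a second clock, the automaton can remember the value of the first clock at the start of a delay. Random side branches then use the budget to compare the old value with the new one. The total cost stays bounded because an entire computation fits into one time unit.

**Theorem 4.4 (Two clocks).** *For PPTAs with two clocks and non-negative rates and prices, both $\mathbf{Pr}^{\max}_{\mathcal T}(180)>\frac12$ and $\mathbf{Pr}^{\max}_{\mathcal T}(180)\ge\frac12$ are undecidable.*

## 5 Conclusion

For non-negative prices, cost-bounded reachability in PPTAs is decidable with one clock and undecidable with two. The positive result shows that Farkas certificates and finite witnesses remain complete for a class of timed systems without finite bisimulation quotients. Both the values and the certificates can be of non-primitive recursive size.

Theorem 4.3 does not bound the complexity of the threshold problem itself, which remains open. We also do not know whether the method extends to minimal probabilities, or to one clock combined with a global deadline.

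## A Supplementary material for Section 3

### A.1 Flowcharts and zones

**Proof of Lemma 3.3.** Let $C$ be the largest constant in a guard or invariant. All clock values above $C$ satisfy the same constraints. A delay that passes $C$ can therefore be shortened to end in $(C,C+1)$, and further delays before the next reset can be replaced by $0$. This does not increase any cost, so we may assume $x<C+1$ throughout.

The regions are $\{k\}$ and $(k,k+1)$ for $0\le k\le C$. A clock value in either of them is represented by its region and by $u=k+1-x\in(0,1]$.

For each location $l\notin\{\mathrm{goal},\mathrm{fail}\}$ and region $R$, create a choice node. There the scheduler either gives up, or selects a region $R'$ reachable from $R$ within the invariant and a transition enabled in $R'$. The selection is followed by:

- a $\mathrm{charge}_{\rho(l)}$ node and a reset node for each integer newly reached on the way to $R'$;
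- a $\mathrm{wait}_{\rho(l)}$ node if $R'$ is open, which the scheduler may choose to omit if $R'=R$;
- a pay node for the price and a random node for the distribution;
- a reset node after each outcome that resets the clock.

Each outcome then leads to the node for the new location and region, or to a fail node if the invariant is violated. The absorbing locations become goal and fail nodes. These sequences realise exactly the available delays and transitions, with the same costs and probabilities. ∎

**Proof of Lemma 3.5.** (1) This is clear for choice, random and pay nodes. At a reset node, substituting $u=1$ leaves only lower bounds on $b$. At a charge node $Z$ is a $0$-zone, so its predecessor is given by lower bounds on $b-\rho u$.

Let $q$ be a $\mathrm{wait}_\rho$ node. The quantity $h=b-\rho u$ is unchanged by waiting. Thus $(u,b)\in\mathrm{pre}_q(Z)$ if and only if there is $v$ with $0<v<u$ and

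$$h+(\rho-k)v\ \triangleright\ c$$

for every constraint $b-ku\triangleright c$ of $Z$, where ${\triangleright}\in\{\ge,>\}$. Constraints with $k=\rho$ are lower bounds on $h$. Those with $k<\rho$ bound $v$ from below, and those with $k>\rho$ bound it from above. Fourier–Motzkin elimination of $v$ produces the following conditions:

- from $0<v$ and $v<u$, the trivial condition $u>0$;
- from $k<\rho$ and $v<u$, the condition $b-ku>c$;
- from $0<v$ and $k>\rho$, the condition $h>c$;
- from two constraints with $k<\rho<k'$, a lower bound on $h$ by a convex combination of their constants.

Together they define a $\rho$-zone.

(2) No move at $q$ increases $b-ku$ for $k\le p(q)$. Indeed, a wait changes it by $(k-\rho)t\le0$, and a reset leaves $b$ unchanged. All other moves keep $u$ and do not increase $b$. ∎

### A.2 Plans and soundness

A *plan* from $q$ is a finite tree $P$ with a probability $\mathrm{pr}(P)$ and a zone $Z(P)$, built by the following rules.

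- At any node one may stop, with probability $0$ and zone $\Omega$.
- At a goal node one may accept, with probability $1$ and zone $G$.
- At a random node one takes a plan $P_i$ from each successor. The probability is the weighted average of the $\mathrm{pr}(P_i)$, and the zone is $\bigcap_iZ(P_i)$.
- At any other node with successors one takes a plan $P'$ from one successor. The probability is $\mathrm{pr}(P')$, and the zone is $\mathrm{pre}_q(Z(P'))$.

Clearly $Z(P)\in\mathcal Z_q$. These rules mirror the Bellman recursion. By induction on $N$, the $N$-step value of $(q,u,b)$ is therefore the largest $\mathrm{pr}(P)$ among the finitely many plans from $q$ of depth at most $N$ with $(u,b)\in Z(P)$. Hence

$$\mathbf{Pr}^{\max}_{\mathcal T}(B)=\sup\{\mathrm{pr}(P)\mid P\text{ is a plan from }q_0,\ (1,B)\in Z(P)\}.\tag{A.1}$$

**Proof of Proposition 3.7.** Let $H$ be a lower annotation. We show by induction on $N$ that for every state $m$ there is a plan $P$ from $q(m)$ such that $Z(P)\in H_m$ and $\mathrm{pr}(P)$ is at least the $N$-step value of $m$.

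If $m$ is accepting, accept. Otherwise, if $N=0$ or $m$ has no action, stop. Both cases are covered by (L2). In the remaining case, take an optimal first action and combine the plans obtained for its successors. The resulting zone is in $H_m$ by (L3) and, at a random node, closure under intersections. Now (L1) and (A.1) give the first claim.

Let $H$ be an upper annotation. We show by induction on a plan $P$ from $q(m)$ that $Z(P)\in H_m$ implies that $m$ has value at least $\mathrm{pr}(P)$.

Stopping is trivial, and accepting is covered by (U2). At a non-random node, (U3) provides a successor state to which the induction hypothesis applies. At a random node, each $Z(P_i)$ contains $Z(P)$ and so lies in $H_m$. By (U3) it lies in the annotation of the corresponding successor under the unique action of $m$, and we average over these successors. Now (U1) and (A.1) give the second claim. ∎

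### A.3 The well-quasi-order and the filter MDP

**Proof of Proposition 3.8.** Every member of $\mathcal Z_q$ is the value of a finite term. We regard the term as a tree with labels $(q',o)$, where $o\in\{\Omega,G,\cap,\mathrm{pre}\}$ is the rule that produces a member of $\mathcal Z_{q'}$ at this vertex. Order the labels linearly so that $p(q')$ is non-decreasing. Add a new root with a label of its own, which stands for the identity operation. Write $Z(v)$ for the value at a vertex $v$.

Let $f$ be a gap embedding between two such trees. We claim that $Z(f(v))\subseteq Z(v)$ for every $v$, and argue from the leaves upwards. For leaves this holds because labels are preserved.

Let $v$ be a child of $v'$, and let $p$ be the priority in the label of $v$. Then $Y=Z(v)$ is a $p$-zone, and $Z(f(v))\subseteq Y$ by induction. Let $w$ be the child of $f(v')$ whose subtree contains $f(v)$. Each vertex passed on the way up from $f(v)$ to $w$ is an intersection or an operator $\mathrm{pre}_{q'}$, and it has priority at least $p$ by the gap condition. Intersections preserve containment in $Y$. So do these operators, since $X\subseteq Y$ implies

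$$\mathrm{pre}_{q'}(X)\subseteq\mathrm{pre}_{q'}(Y)\subseteq Y$$

by Lemma 3.5(2). Thus $Z(w)\subseteq Z(v)$.

This holds for each child $v$ of $v'$. The vertices $v'$ and $f(v')$ carry the same operation, which is an intersection or a monotone unary map. Hence $Z(f(v'))\subseteq Z(v')$, proving the claim.

Since $f$ maps root to root, Theorem 2.1 shows that every infinite sequence in $\mathcal Z_q$ has $i<j$ with $Z_i\supseteq Z_j$. ∎

**Proof of Corollary 3.9.** By Proposition 3.8, the numbers $\inf\{b\mid(1,b)\in Z\}$ with $Z\in\mathcal Z_{q_0}$ contain no infinite strictly decreasing sequence. Some interval $(B,B+\varepsilon)$ therefore contains none of them. On this interval the set of plans in (A.1) is constant. ∎

**Proof of Theorem 3.11.** *Finiteness.* The MDP is finitely branching. If it were infinite, König's lemma would give an infinite path $(q_i,\mathcal F_i)_{i\ge0}$ of pairwise distinct states. Let $p$ be the least priority occurring infinitely often. After discarding a prefix, all priorities on the path are at least $p$.

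Suppose that a $p$-zone $Y$ contains some $Z\in\mathcal F_{i+1}$. Then $\mathrm{pre}_{q_i}(Z)\in\mathcal F_i$ by (3.1), and $\mathrm{pre}_{q_i}(Z)\subseteq Y$ by Lemma 3.5(2). So $Y$ also contains a member of $\mathcal F_i$.

Choose a node $q$ of priority $p$ that occurs infinitely often, and let $i<j$ satisfy $q_i=q_j=q$. Every $Y\in\mathcal F_j$ is a $p$-zone. By the previous paragraph it contains a member of $\mathcal F_i$, and hence belongs to $\mathcal F_i$. The filters seen at $q$ thus form a descending chain. It stabilises by (W1), which contradicts distinctness.

*The lower annotation.* For $m=(q,\mathcal F)$, put

$$H^-_m=\{Y\text{ a }p(q)\text{-zone}\mid Y\supseteq Z\text{ for some }Z\in\mathcal F\}.$$

Conditions (L1) and (L2) follow from the definitions of the initial state, of filters and of acceptance. Condition (L3) follows from (3.1) and monotonicity of $\mathrm{pre}_q$.

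*The upper annotation.* Put

$$H^+_m=\{Y\text{ a }p(q)\text{-zone}\mid Y\not\subseteq Z\text{ for all }Z\in\mathcal Z_q\setminus\mathcal F\}.$$

Conditions (U1) and (U2) are immediate.

For (U3), let $m_i=(q',\mathcal F_i)$ for $1\le i\le r$ be the successors from (3.1). Suppose that a $p(q')$-zone $Y$ lies in no $H^+_{m_i}$. Choose $Z_i\in\mathcal Z_{q'}\setminus\mathcal F_i$ with $Y\subseteq Z_i$, and put $Z=\bigcap_iZ_i\in\mathcal Z_{q'}$. Filters are closed under supersets, so $Z$ lies in no $\mathcal F_i$. By (3.1), $\mathrm{pre}_q(Z)\in\mathcal Z_q\setminus\mathcal F$. Since $\mathrm{pre}_q(Y)\subseteq\mathrm{pre}_q(Z)$, we obtain $\mathrm{pre}_q(Y)\notin H^+_m$, as required. ∎

## B Supplementary material for Section 4

### B.1 Effectivity

**Proof of Lemma 4.1.** Membership of a pair in a zone is a linear condition on the pair and the code. Thus inclusion, intersection and each $\mathrm{pre}_q$ are first-order definable on codes. For a linear annotation, the conditions of Definition 3.6 become sentences of linear real arithmetic, which is decidable.

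We next show that $H^+$ and $H^-$ are definable with finitely many *real* parameters. By (W3), finitely many members of $\mathcal Z_q\setminus\mathcal F$ suffice in the definition of $H^+_m$. Their codes serve as parameters.

Since $\mathcal F$ is closed under finite intersections, a zone lies in $H^-_m$ if and only if each of its defining half-planes contains a member of $\mathcal F$. For a fixed slope, the half-planes form a chain, and those containing a member of $\mathcal F$ are closed under enlargement. They are therefore described by a threshold in $\mathbb R\cup\{\pm\infty\}$ and by which of the two half-planes at the threshold qualify.

Now treat all these parameters as variables. The assignments for which the formulas define a lower and an upper annotation form a non-empty set definable in linear real arithmetic with rational constants. By quantifier elimination, this set contains a rational point. ∎

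**Proof of Theorem 4.2.** Enumerate all abstractions together with pairs of linear annotations, and test whether the first annotation is lower and the second is upper. By Theorem 3.11 and Lemma 4.1, the test eventually succeeds on some $\mathcal M$. Proposition 3.7 gives $\mathbf{Pr}^{\max}_{\mathcal T}(B)=\mathbf{Pr}^{\max}_{\mathcal M}$. The linear programs of Section 2 produce this rational number together with optimal certificates $\mathbf y$ and $\mathbf z$. ∎

### B.2 The automaton $\mathcal T_0$

Write $V(b)=\mathbf{Pr}^{\max}_{\mathcal T_0}(b)$ for real $b$. This function is non-decreasing and vanishes for $b<0$.

A round starting in $l_1$ with $x=0$ is determined by delays $t_1,t_2,t_3\ge0$ with sum $1$. Its three outcomes cost

$$w_1=t_1,\qquad w_2=t_1+2t_2,\qquad w_3=t_1+2t_2+4t_3.$$

The possible triples $w$ are exactly those with $0\le w_1\le w_2\le w_3$ and $2w_1+w_2+w_3=4$. Thus $V(b)=\sup_wV_w(b)$, where

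$$V_w(b)=\tfrac12V(b-w_1)+\tfrac14V(b-w_2)+\tfrac14\,[w_3\le b].$$

The bound $V(b)\le b/4$ for $b\ge0$ follows by induction on the number of rounds. Indeed, inserting it on the right gives at most $(3b+w_3)/16\le b/4$ if $w_3\le b$, and at most $3b/16$ otherwise.

Let $d(b)=b/4-V(b)$, which is non-negative for $b\ge0$. For $w_3\le b$, the same calculation gives

$$\tfrac b4-V_w(b)=\tfrac12d(b-w_1)+\tfrac14d(b-w_2)+\tfrac1{16}(b-w_3).\tag{B.1}$$

Put $E=\{s\in(0,1]\mid d(4-4s)=0\}$.

**Lemma B.1.** *If $\varphi$ is fusible and $i\ge2\varphi$ is an integer, then $2^{-i}(i+1-\varphi)\in E$.*

*Proof.* We have $1\in E$. Suppose that $0<s_2\le1$ and $s_2/2\le s_1\le s_2$, and put $s=s_1/2+s_2/4$. Then $w=4(s_1-s,\ s_2-s,\ 1-s)$ is a possible triple, and (B.1) yields

$$d(4-4s)\le\tfrac12d(4-4s_1)+\tfrac14d(4-4s_2).$$

This gives two closure rules. The second is the case $s_1=s=s_2/2$.

- (a) If $s_1,s_2\in E$ and $s_2/2\le s_1\le s_2$, then $s_1/2+s_2/4\in E$.
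- (b) If $s_2\in E$, then $s_2/2\in E$.

We first show by induction on $i$ that $j2^{-i}\in E$ for $1\le j\le i+1$. The case $i=0$ is clear, so let $i\ge1$. If $j\le i$, use (b). If $j=i+1$ is even, the number equals $(j/2)2^{-(i-1)}$. If $j=i+1$ is odd, then $j\ge3$, and (a) applies to $s_1=\frac{j+1}2\,2^{-(i-1)}$ and $s_2=(j-1)2^{-(i-1)}$. This proves the lemma for $\varphi=0$.

Now use induction on the construction of $\varphi=(\varphi_1+\varphi_2+1)/2$, where $0\le\varphi_1-\varphi_2<1$. From $i\ge2\varphi$ we get $i\ge2\varphi_1$ and $i-1\ge2\varphi_2$. Hence

$$s_1=2^{-i}(i+1-\varphi_1)\quad\text{and}\quad s_2=2^{-(i-1)}(i-\varphi_2)$$

belong to $E$. We have $s_2/2\le s_1$ because $\varphi_1-\varphi_2<1$, and $s_1\le s_2$ because $i\ge2\varphi_2+1$. Rule (a) gives $2^{-i}(i+1-\varphi)\in E$. ∎

**Lemma B.2.** *If $0\le b<4$ and $d(b)=0$, then $b$ is a dyadic rational.*

*Proof.* Let $V^+(b)\le b/4$ be the right limit of $V$ at $b$. It suffices to treat the set $D=\{b\in[0,4)\mid V^+(b)=b/4\}$. By Corollary 3.9, $D$ contains no infinite strictly decreasing sequence, so we may use induction over $D$.

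Let $b\in D$ be positive. Choose budgets $b^j\downarrow b$ and triples $w^j$ with $V_{w^j}(b^j)\to b/4$. After passing to a subsequence, $w^j$ converges to a possible triple $w$. Eventually $w_3^j\le b^j$, since otherwise $V_{w^j}(b^j)\le3b^j/16$.

All three terms on the right of (B.1) therefore tend to zero. It follows that $w_3=b$ and, by monotonicity of $V$, that $b_1=b-w_1$ and $b_2=b-w_2$ belong to $D$. The equation for $w$ becomes

$$4b=2b_1+b_2+4.$$

Since $b<4$, we have $w_2>0$, so $b_2<b$ and $b_2$ is dyadic. If $b_1<b$, then $b_1$ is dyadic, and so is $b$. If $b_1=b$, then $b=b_2/2+2$ is dyadic as well. ∎

**Proof of Theorem 4.3.** We first note that the set of fusible numbers is closed. Otherwise its closure, which is also well-ordered, has a least non-fusible element $\varphi$. Taking limits gives $\varphi=(\varphi_1+\varphi_2+1)/2$ with $\varphi_2\le\varphi_1\le\varphi$ in the closure. If $\varphi_1<\varphi$, both arguments are fusible and differ by less than $1$. If $\varphi_1=\varphi$, then $\varphi=\varphi_2+1$, and fusible numbers are closed under adding $1/2$. In both cases $\varphi$ is fusible, a contradiction.

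Let $\varphi$ be the largest fusible number not exceeding $n+\frac13$. As $n$ is fusible, we have $n+\frac13-\varphi\le g(n)$. Lemma B.1 with $i=2n+2$ shows that $V(b)=b/4$ for

$$b=4-(2n+3-\varphi)4^{-n}=B_n-\left(n+\tfrac13-\varphi\right)4^{-n}\le B_n.$$

Since $B_n$ is not dyadic, Lemma B.2 and monotonicity give

$$0<B_n/4-V(B_n)\le4^{-(n+1)}g(n).$$

The number $B_n/4$ is an integer multiple of $1/(3\cdot4^{n+1})$. Every rational in $[V(B_n),B_n/4)$ therefore has denominator at least $1/(3g(n))$. Together with Theorems 2.2 and 4.2, this proves (1).

For (2), the value of the abstraction lies in the same interval by Proposition 3.7. Suppose that it has $N$ states, and fix an optimal memoryless scheduler. The positive values of its non-accepting states solve a non-singular linear system. All transition probabilities are $\frac12$ or $1$, so doubling the equations gives an integer system whose matrix has absolute row sums at most $4$. By Cramer's rule the value has denominator at most $4^N$. Hence $4^N\ge1/(3g(n))$. ∎

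### B.3 Two clocks

**Proof of Theorem 4.4.** We reduce from the halting problem for deterministic two-counter machines started with empty counters. An instruction increments a counter, or tests a counter for zero and decrements it if it is positive, or halts.

The automaton has clocks $x,y$ and trivial invariants. Discrete choices are made in zero time, enforced by the guard $y=0$. A *coin* is a free transition that leads to $\mathrm{goal}$ and $\mathrm{fail}$ with probability $\frac12$ each. The *excess* of a state is its value minus $\frac12$.

*Step 1: checked updates.* An update has parameters $a,d$, a flag $\kappa\in\{0,1\}$ and a probability $\pi\le\frac14$. It is entered with $x=\xi\in[0,1]$, $y=0$ and accumulated cost $30(\kappa+\xi)$. The scheduler waits at rate $30$ until $x=\xi'$, for a value $\xi'\le1$ of its choice. The update is *exact* if $\xi'=a\xi+d$.

With probability $\pi$, the clock $y$ is reset and the computation continues. With probability $(1-\pi)/2$ each, one of two tests is entered.

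A test waits until $x=1$ and resets $x$, then waits until $y=1$, and then waits until $x=1$ again. These phases last $1-\xi'$, $\xi$ and $1-\xi$. The test then pays a price and tosses a coin. The two tests are:

| rates in the three phases | price | total cost of the run |
|---|---|---|
| $0,\ 0,\ 30a$ | $180-30(\kappa+a+d)$ | $180+30(\xi'-a\xi-d)$ |
| $60,\ 30a,\ 0$ | $180-30(\kappa+2-d)$ | $180-30(\xi'-a\xi-d)$ |

If the update is exact, both tests have excess $0$. The update then has $\pi$ times the excess of its continuation. Otherwise one test exceeds the budget, and the excess is at most

$$-\tfrac38\cdot\tfrac12+\tfrac14\cdot\tfrac12=-\tfrac1{16}.$$

We use two kinds of updates. When exact, each multiplies a *code* $s\in(0,1]$ by $a$.

- *Shrinking:* $x=1-s$, $\kappa=0$, $a\in\{\frac1{15},\frac1{10},\frac15,\frac25,\frac35\}$, $d=1-a$ and $\pi=\frac14$.
- *Growing:* $x=s$, $\kappa=1$, $a\in\{2,3,5\}$, $d=0$ and $\pi=a^{-2}$.

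In all cases the rates and prices are natural numbers.

*Step 2: factorisation modules.* Let $L\subseteq\{2,3,5\}^*$ be a regular language. Its module is entered with $x=1-s$, $y=0$ and cost $30(1-s)$. It waits at rate $60$ until $x=1$, resets $x$, and from then on uses the clocks with their names exchanged. Now $x=s$, $y=0$ and the cost is $30(1+s)$.

The scheduler then performs growing updates of its choice. Whenever their factors spell a word of $L$, it may exit to a coin under the guard $x=1\wedge y=0$.

Every success in the module passes through a coin, so the excess is at most $0$. It equals $0$ if $1/s$ is the product of the letters of a word in $L$.

If there is no such word, the excess is at most $-s^2/16$. To see this, note that exact updates at least double the code, so only finitely many are possible. They lead from $s$ to some $s'\le1$ with probability $(s/s')^2\ge s^2$ and never enable the exit. The scheduler must then give up or make an inexact update, and both have excess at most $-\frac1{16}$.

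The *final module* is the module for $L=\{2,3,5\}^*$, except that its exit reaches $\mathrm{goal}$ with probability $\frac9{16}$. By the same calculation its excess is at most $s^2/16$, with equality if $1/s$ is a product of factors $2$, $3$ and $5$.

*Step 3: the simulation.* A *main state* consists of an instruction and a code $s\in(0,1]$, with $x=1-s$, $y=0$ and cost $30(1-s)$. Counter values $c_1,c_2$ after $j$ instructions are represented by $s=2^{-c_1}3^{-c_2}5^{-j}$. Initially $s=1$.

An increment is a shrinking update with factor $\frac1{10}$ or $\frac1{15}$. The halting instruction enters the final module. At a zero test, the scheduler announces the result. With probability $\frac12$ each, the automaton then enters a module that verifies the announcement, or performs a shrinking update and follows the announced branch.

| announcement | language of the module | factor of the update |
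|---|---|---|
| $c_1=0$ | $\{3,5\}^*$ | $1/5$ |
| $c_1>0$ | $2\{2,3,5\}^*$ | $2/5$ |
| $c_2=0$ | $\{2,5\}^*$ | $1/5$ |
| $c_2>0$ | $3\{2,3,5\}^*$ | $3/5$ |

*Step 4: false announcements do not pay.* We claim that every main state with code $s$ has excess at most $s^2/16$, whether or not $s$ represents a configuration. Let $\Delta\ge0$ be least such that $s^2/16+\Delta$ is a bound for all main states.

At the halting instruction the excess is at most $s^2/16$. At any other instruction, verification modules and inexact updates have non-positive excess, while an exact update continues with probability $\frac14$ and a smaller code. The excess is therefore at most $\frac14(s^2/16+\Delta)$. Hence $\Delta\le\Delta/4$, so $\Delta=0$.

Consequently, a false announcement at a correctly encoded configuration has excess at most

$$-\tfrac12\cdot\tfrac{s^2}{16}+\tfrac12\cdot\tfrac{s^2}{64}<0.$$

*Step 5: conclusion.* Let $e_j$ be the excess of the main state representing the $j$-th configuration of the machine's run. If this configuration is not halting, correct play gives $\theta_je_{j+1}$ with $\theta_j\in\{\frac14,\frac18\}$. By Steps 1, 2 and 4, all other choices give at most $-\eta_j$ for some $\eta_j>0$. Thus

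$$\theta_je_{j+1}\ \le\ e_j\ \le\ \max\{-\eta_j,\ \theta_je_{j+1}\}.\tag{B.2}$$

If the machine does not halt, iterating (B.2) with $|e_j|\le\frac12$ gives $e_0=0$. If it halts, the last excess is positive, and so is $e_0$. Hence the value exceeds $\frac12$ exactly if the machine halts.

For the non-strict threshold, let the halting instruction lead to $\mathrm{fail}$ instead. All upper bounds above remain valid, and so does (B.2). A non-halting machine still gives $e_0=0$. For a halting machine the last excess is $-\frac12$, and backward induction gives $e_0<0$. Hence the value is at least $\frac12$ exactly if the machine does not halt. ∎
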